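# The chain rule for homotopy functors by way of derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Klein–Rognes chain rule for the Goodwillie derivative of a composite $\Psi\circ\Phi$, with its loop group actions and for an arbitrary intermediate space $Y=\Phi(X)$. Both sides of the formula commute with colimits and finite limits in the outer functor. These operations build every reduced finitary functor out of those that take the fiber over a point of $Y$, and for these the formula is the Yoneda lemma. The proof uses no excisive approximation, no representability theorem and no homotopy excision.

**AMS Classification numbers.** Primary: 55P65. Secondary: 55P42, 55P91.

**Keywords.** Homotopy functor, chain rule, derivation

## 1 Introduction

Goodwillie's derivative [9] records how the value of a homotopy functor changes when a sphere of high dimension is wedged onto its argument. Let $X$ be a simplicial set, let $\Phi\colon \mathrm{sSet}/X\to\mathrm{sSet}$ preserve weak equivalences, and put $Y=\Phi(X)$. For points $x\in X$ and $y\in Y$ the derivative is the spectrum
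$$\partial^x_y\Phi(X)=\{\,n\mapsto \operatorname{hofib}_y(\Phi(X\vee_xS^n)\to Y)\,\}.$$
In a suitable model it carries a right action of the Kan loop group $\Omega_xX$ and a free left action of $\Omega_yY$. Here each loop group is that of the component containing the base point.

Since $\Phi$ lifts to $\mathrm{sSet}/Y$, it can be followed by a functor $\Psi$ defined on that category. Klein and Rognes [11] computed the derivative of the composite. Our purpose is to give a simpler proof of their theorem. The conditions that occur in it are recalled in section 3.

**Theorem 1.1** (Chain Rule). *Let $\Phi\colon\mathrm{sSet}/X\to\mathrm{sSet}$ and $\Psi\colon\mathrm{sSet}/Y\to\mathrm{sSet}$ preserve weak equivalences, where $Y=\Phi(X)$, and put $Z=\Psi(Y)$. Pick $x\in X$, $z\in Z$ and one point $y_\beta$ in each component of $Y$.*

1. *If $\Phi$ and $\Psi$ are bounded below and stably excisive, so is $\Psi\circ\Phi$.*
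2. *If $\Psi$ satisfies the colimit axiom, there is a natural chain of stable equivalences*
$$\partial^x_z(\Psi\circ\Phi)(X)\;\simeq\;\bigvee_{\beta\in\pi_0Y}\partial^{y_\beta}_z\Psi(Y)\wedge_{\Omega_{y_\beta}Y}\partial^x_{y_\beta}\Phi(X)$$
*of free left $\Omega_zZ$–spectra with right $\Omega_xX$–action.*

*The same holds for functors of topological spaces, with homotopy orbits in place of orbits and with no freeness condition.*

This contains the main theorem [11, 11.3] and its variants [11, 1.1, 11.4, 12.3].

The proof imitates a familiar one for manifolds. A derivation $D$ at a point satisfies
$$D\psi=\sum_i\frac{\partial\psi}{\partial y_i}\,D(y_i),$$
and the chain rule is the special case $D\psi=\partial(\psi\circ\Phi)/\partial x$. For polynomial $\psi$ the identity holds because both sides are derivations that agree on the coordinates. Our functions are the reduced finitary functors from retractive spaces over $Y$ to based spaces. Our coordinates are the fibers over the points of $Y$, and our derivations are the functors to spectra that preserve colimits and finite limits. The point is that, with these two operations, *every* function is a polynomial in the coordinates.

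Section 2 fixes conventions. Section 3 proves part (1), which is not needed for part (2). Section 4 observes that differentiation preserves colimits and finite limits, and section 5 that the coordinates generate. The formula for a derivation is proposition 6.2, and the chain rule follows at once in section 7. Section 8 translates it into point-set terms, and section 9 gives an example.

The proof in [11] replaces both functors by excisive approximations, controls the error by connectivity estimates, reduces to connected spaces, and proves an equivariant Brown–Whitehead representability theorem. The shortest later route known to us has two steps. One first proves Lurie's theorem that linearizations compose ([13, 5.1.23], [14, §6.2.1]). One then identifies colimit-preserving functors of parametrized spectra with balanced smash products. Lurie's theorem applies to more general categories and functors than ours. It has no connectivity hypotheses, so their absence from part (2) is not new. The argument below needs neither of the two steps: no functor is replaced by its linearization, and linear functors are not classified. Even the comparison map needs no pairing of spectra, since it is just the effect of a derivation on morphisms.

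The ingredients have precedents. That linearization commutes with finite limits is due to Goodwillie [10]. Building finitary functors from corepresentable ones, and treating differentiation as a left adjoint, are methods of Arone and Ching [2, 3]. Lydakis [15] compared smash products with composites of functors of based spaces. The view of colimits and finite limits as the operations of an algebra of functions comes from topos theory [1], and Ching [6] relates it to tangent vectors in Goodwillie calculus. Chain rules for higher derivatives, which we do not treat, are proved in [2] and [4]. What we add is the direct proof of proposition 6.2 and the deduction of the chain rule from it.

## 2 Categories of retractive spaces

Until section 8 we work with $\infty$–categories, so all limits, colimits and fibers are the homotopy invariant ones. Write $\mathcal S$, $\mathcal S_*$ and $\mathcal Sp$ for spaces, based spaces and spectra. A space $Y$ is also an $\infty$–category, whose mapping spaces are the path spaces $P(y,y')$. We use the following standard facts.

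- **(a)** Taking fibers is an equivalence $\mathcal S/Y\simeq\operatorname{Fun}(Y,\mathcal S)$ [12, 2.2.1.2].
- **(b)** The Yoneda lemma holds, and every functor from a small $\infty$–category to $\mathcal S$ is the colimit of the corepresentable functors mapping to it [12, §5.1].
- **(c)** Limits in $\mathcal S_*$, and colimits over weakly contractible $\infty$–categories, are computed in $\mathcal S$. Filtered colimits of spaces commute with finite limits [12, 4.4.2.9, 5.3.3.3].
- **(d)** A colimit-preserving functor between stable $\infty$–categories preserves finite limits [14, 1.1.4.1].

Let $R(Y)\simeq\operatorname{Fun}(Y,\mathcal S_*)$ be the $\infty$–category of retractive spaces over $Y$. Its zero object is $Y$. For $y\in Y$, the *coordinate*
$$e_y\colon R(Y)\to\mathcal S_*$$
takes the fiber over $y$. It preserves limits and colimits, and has the left adjoint $i_y(T)=Y\vee_yT$. The functor $e_y$ is covariant in $y$, the functor $i_y$ is contravariant in $y$, and
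$$e_{y'}i_y(T)\simeq P(y,y')_+\wedge T.\tag{2.1}$$

Let $\mathcal E=\operatorname{Fun}(J,\mathcal Sp)$ for a small $\infty$–category $J$, whose only role is to carry parameters. Then $\mathcal E$ is stable. The mapping spectrum $F(M,N)$ of two objects has $n$-th space $\operatorname{Map}(\Omega^nM,N)$, and $F(M,-)$ is right adjoint to $A\mapsto A\wedge M$.

For $A\colon Y^{op}\to\mathcal Sp$ and $M\colon Y\to\mathcal E$, put
$$A\wedge_YM=\operatorname*{colim}_{y\in Y}A^y\wedge M_y,$$
where $Y^{op}$ is identified with $Y$ by reversing paths. A map $A\wedge_YM\to N$ is the same as a map $A^y\to F(M_y,N)$ that is natural in $y$. Thus $-\wedge_YM$ is a left adjoint, and by (d) it preserves finite limits as well as colimits. By the Yoneda lemma, the constant path at $y'$ gives an equivalence
$$M_{y'}\xrightarrow{\ \simeq\ }\Sigma^\infty P(-,y')_+\wedge_YM.\tag{2.2}$$
Finally, since $Y\simeq\coprod_\beta B\Omega_{y_\beta}Y$, we have
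$$A\wedge_YM\simeq\bigvee_\beta A^{y_\beta}\wedge_{h\Omega_{y_\beta}Y}M_{y_\beta}.\tag{2.3}$$

## 3 Excision conditions

A map is *$k$–connected* if all its fibers are $(k-1)$–connected. A square is *$k$–cartesian* if the map from its initial corner to the pullback of the other three is $k$–connected. Following [9, 11], consider these conditions on a functor.

- $E_1(c,\kappa)$: for $k\ge\kappa$, it takes $k$–connected maps to $(k-c)$–connected maps.
- $E_2(c,\kappa)$: for $k_1,k_2\ge\kappa$, it takes the pushout square of a $k_1$–connected and a $k_2$–connected map to a $(k_1+k_2-c)$–cartesian square.

The functor is *bounded below* if it satisfies some $E_1(c,\kappa)$, and *stably excisive* if it satisfies some $E_2(c,\kappa)$. It is *finitary*, or satisfies the *colimit axiom*, if it preserves filtered (homotopy) colimits.

The next proof has the outline of [11, 3.2], with Ganea's join argument [8] in place of homotopy excision.

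**Proposition 3.1.** *If $\Phi\colon\mathcal S/X\to\mathcal S/Y$ and $\Psi\colon\mathcal S/Y\to\mathcal S$ are bounded below and stably excisive, so is $\Psi\Phi$.*

*Proof.* Choose $c,\kappa\ge1$ such that both functors satisfy $E_1(c,\kappa)$ and $E_2(c,\kappa)$. Then $\Psi\Phi$ satisfies $E_1(2c,\kappa+c)$.

Let $X_3$ be the pushout of $k_i$–connected maps $X_0\to X_i$, where $k_i\ge\kappa+c$ for $i=1,2$. Put $k=k_1+k_2$, $Y_i=\Phi(X_i)$ and $Q=Y_1\cup_{Y_0}Y_2$. Fix a point of $Y_3$, and let $F_i$ be the fiber of $Y_i\to Y_3$ over it. The fiber of $Q\to Y_3$ is then $F_1\cup_{F_0}F_2$.

Since $X_1\to X_3$ is $k_2$–connected, $F_1$ is $(k_2-c-1)$–connected. Likewise $F_2$ is $(k_1-c-1)$–connected, so the join $F_1*F_2$ is $(k-2c)$–connected. The map $F_0\to F_1\times F_2$ is $(k-c)$–connected by $E_2$, hence so is
$$F_1\cup_{F_0}F_2\to F_1\cup_{F_1\times F_2}F_2=F_1*F_2.$$
Therefore $Q\to Y_3$ is $(k-2c)$–connected, and $\Psi Q\to\Psi Y_3$ is $(k-3c)$–connected. Now consider
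$$\Psi Y_0\to\Psi Y_1\times_{\Psi Q}\Psi Y_2\to\Psi Y_1\times_{\Psi Y_3}\Psi Y_2.$$
The first map is $(k-3c)$–connected by $E_2$, because $Y_0\to Y_i$ is $(k_i-c)$–connected. The fibers of the second are path spaces in fibers of $\Psi Q\to\Psi Y_3$, so it is $(k-3c-1)$–connected. Thus $\Psi\Phi$ satisfies $E_2(3c+1,\kappa+c)$. $\square$

## 4 Goodwillie derivatives

A functor is *reduced* if it preserves zero objects. Let $f\colon\mathcal S_*\to\mathcal S_*$ be reduced. Applying $f$ to the pushout square $S^{n+1}=*\cup_{S^n}*$ gives a structure map $f(S^n)\to\Omega f(S^{n+1})$. Let $\partial f$ be the spectrum associated to this sequence of spaces and maps. As for any such sequence (see [5, §2]), there are natural equivalences
$$\partial f\simeq\operatorname*{colim}_n\Sigma^{-n}\Sigma^\infty f(S^n),\qquad \Omega^\infty\Sigma^k\partial f\simeq\operatorname*{colim}_n\Omega^nf(S^{n+k})\quad(k\ge0).$$

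**Lemma 4.1.** *The functor $f\mapsto\partial f$ preserves colimits and finite limits.*

*Proof.* The first formula commutes with colimits. The second commutes with finite limits by (c), and limits of spectra are detected by the functors $\Omega^\infty\Sigma^k$. $\square$

Let $\Phi\colon\mathcal S/X\to\mathcal S$ be any functor, with $Y=\Phi(X)$. Applying it to diagrams $X\to X'\to X$ gives a reduced functor $R(X)\to R(Y)$, also written $\Phi$. This construction respects composition, and by (c) it takes finitary functors to finitary functors.

**Definition 4.2.** The *derivative* of $\Phi$ at $X$ is the functor
$$X^{op}\times Y\to\mathcal Sp,\qquad(x,y)\mapsto\partial^x_y\Phi(X)=\partial(e_y\Phi i_x).$$

The space $e_y\Phi i_x(S^n)$ is the homotopy fiber displayed in section 1. Functoriality in $x$ and $y$ gives the two loop group actions.

## 5 Generation by coordinates

Let $\mathcal O(Y)$ be the $\infty$–category of reduced finitary functors $R(Y)\to\mathcal S_*$. It contains the coordinates. By (c) it is closed under objectwise colimits and finite limits.

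Call an object of $R(Y)$ *finite* if it is built from the objects $i_yS^0$ by finite colimits. Attaching an $n$–cell to a retractive space is a pushout along some $i_y(\partial\Delta^n_+)\to i_y(\Delta^n_+)$. So every object of $R(Y)$, being the union of its finite subcomplexes relative to $Y$, is a filtered colimit of finite objects.

Put $h^K=\operatorname{Map}_{R(Y)}(K,-)$. Then $h^{i_yS^0}=e_y$, and $K\mapsto h^K$ turns colimits into limits. Hence for finite $K$ the functor $h^K$ is built from coordinates by finite limits. In particular it lies in $\mathcal O(Y)$. For $\psi\in\mathcal O(Y)$, the Yoneda lemma gives
$$\operatorname{Map}_{\mathcal O(Y)}(h^K,\psi)\simeq\psi(K).\tag{5.1}$$
Base points make no difference here. The constant functor $*$ is corepresented by the zero object, so the space of unbased transformations $*\to\psi$ is contractible. Based and unbased transformations into $\psi$ therefore agree.

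**Lemma 5.2.** *The coordinates generate $\mathcal O(Y)$ under colimits and finite limits.*

*Proof.* It suffices to show that each $\psi\in\mathcal O(Y)$ is a colimit of functors $h^K$ with $K$ finite. Let $I$ be the essentially small $\infty$–category of all maps $h^K\to\psi$ with $K$ finite, and consider
$$\operatorname*{colim}_Ih^K\to\psi.$$
Since $*\to\psi$ is an initial object of $I$, the colimit can be computed without base points, by (c). By (5.1) and (b), the map is then an equivalence on finite objects. Both sides are finitary, so it is an equivalence on all objects. $\square$

## 6 Derivations

**Definition 6.1.** A *derivation* is a functor $D\colon\mathcal O(Y)\to\mathcal E$ that preserves colimits and finite limits. The *partial derivatives* of $\psi\in\mathcal O(Y)$ are the spectra $\partial^y\psi=\partial(\psi i_y)$.

As $y$ varies we obtain functors $\partial^\bullet\psi\colon Y^{op}\to\mathcal Sp$ and $De_\bullet\colon Y\to\mathcal E$.

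**Proposition 6.2.** *For every derivation $D$ there is an equivalence*
$$\theta\colon\ \partial^\bullet\psi\wedge_YDe_\bullet\xrightarrow{\ \simeq\ }D\psi,$$
*natural in $\psi\in\mathcal O(Y)$.*

*Proof.* The object $i_yS^n$ corepresents $\Omega^ne_y$, and $D$ commutes with $\Omega$. So (5.1) and the effect of $D$ on morphisms give a map
$$\psi(i_yS^n)\simeq\operatorname{Map}(\Omega^ne_y,\psi)\xrightarrow{\ D\ }\operatorname{Map}(\Omega^nDe_y,D\psi),\tag{6.3}$$
natural in $y$ and $\psi$. The sources form the sequence that defines $\partial^y\psi$, and the targets form the spectrum $F(De_y,D\psi)$. The structure maps of the former come from mapping the pullback square
$$\begin{array}{ccc}\Omega^{n+1}e_y&\to&*\\ \downarrow&&\downarrow\\ *&\to&\Omega^ne_y\end{array}$$
into $\psi$. Those of the latter come from mapping the image of this square under $D$ into $D\psi$. Thus the functoriality of $D$ makes (6.3) a natural map of spectra $\partial^y\psi\to F(De_y,D\psi)$. Let $\theta$ be its adjoint.

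The source of $\theta$ preserves colimits and finite limits in $\psi$, by lemma 4.1 and the same property of $-\wedge_YDe_\bullet$. The target does so by hypothesis. By lemma 5.2 we may therefore assume that $\psi=e_{y'}$ is a coordinate.

In that case $\partial^y\psi=\Sigma^\infty P(y,y')_+$, by (2.1). For $n=0$ and $y=y'$, the constant path corresponds under (5.1) to the identity of $e_{y'}$, so (6.3) sends it to the identity of $De_{y'}$. This says that the composite
$$De_{y'}\xrightarrow{\ (2.2)\ }\Sigma^\infty P(-,y')_+\wedge_YDe_\bullet\xrightarrow{\ \theta\ }De_{y'}$$
is the identity. The first map is an equivalence, hence so is $\theta$. $\square$

## 7 The chain rule

**Theorem 7.1.** *Let $\Phi\colon\mathcal S/X\to\mathcal S$ be any functor, with $Y=\Phi(X)$, and let $\Psi\colon\mathcal S/Y\to\mathcal S$ be finitary, with $Z=\Psi(Y)$. There is a natural equivalence*
$$\operatorname*{colim}_{y\in Y}\ \partial^y_z\Psi(Y)\wedge\partial^x_y\Phi(X)\xrightarrow{\ \simeq\ }\partial^x_z(\Psi\circ\Phi)(X)$$
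*of functors of $(x,z)\in X^{op}\times Z$.*

*Proof.* Take $\mathcal E=\operatorname{Fun}(X^{op},\mathcal Sp)$ and
$$D\psi=\big(x\mapsto\partial(\psi\Phi i_x)\big).$$
Precomposition with $\Phi i_x$ preserves objectwise limits and colimits, so $D$ is a derivation by lemma 4.1. Apply proposition 6.2 to $\psi=e_z\Psi$, which lies in $\mathcal O(Y)$ and is functorial in $z$. By definition,
$$\partial^y\psi=\partial^y_z\Psi(Y),\qquad(De_y)(x)=\partial^x_y\Phi(X),\qquad(D\psi)(x)=\partial^x_z(\Psi\circ\Phi)(X).$$
This gives the equivalence. It is natural in $\Psi$ because $\theta$ is natural in $\psi$. For naturality over a diagram of functors $\Phi\colon R(X)\to R(Y)$ indexed by $J$, use $J\times X^{op}$ in place of $X^{op}$. $\square$

**Remark 7.2.** The equivalence is also natural for transformations $\Phi\to\Phi'$ that change the intermediate space by a map $g\colon Y\to Y'$. Precomposition with $g^*\colon R(Y')\to R(Y)$ is a functor $U\colon\mathcal O(Y)\to\mathcal O(Y')$ that preserves colimits and finite limits and sends $e_y$ to $e_{g(y)}$. The transformation gives a map of derivations $D\to D'U$. The map (6.3) for $D'U$ is the effect of $U$ on morphisms followed by (6.3) for $D'$, which is the required compatibility.

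## 8 Simplicial sets and topological spaces

It remains to read theorem 7.1 in the models of [11]. We use two general comparison results for a combinatorial simplicial model category $\mathbf M$.

- **(e)** Inverting the weak equivalences of $\mathbf M$ gives the same $\infty$–category whether or not the simplicial enrichment is retained [7, 4.8].
- **(f)** Let $\mathbf C$ be a small category enriched in Kan complexes. Strict diagrams $\mathbf C\to\mathbf M$, with objectwise weak equivalences, present the $\infty$–category of homotopy coherent diagrams [12, 4.2.4.4]. In particular, an equivalence between two strict diagrams is represented by a chain of strict objectwise weak equivalences.

*Proof of theorem 1.1.* Since $\Phi$ and $\Psi$ preserve weak equivalences, they induce functors on $\mathcal S/X$ and $\mathcal S/Y$. The conditions $E_1$ and $E_2$ are unchanged, so part (1) is proposition 3.1. The strict colimit axiom makes the induced functor finitary. Indeed, every filtered $\infty$–category receives a cofinal map from a filtered poset [12, §5.3.1], and a diagram over a poset can be made strict by (f).

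Next we recall the model for the derivative given in [11, definition 9.6]. Put $H=\Omega_xX$ and $G=\Omega_yY$. Let $\phi$ take a based free $H$–simplicial set to its Borel construction, viewed as a retractive space over $X$, then apply $\Phi$, and then take the homotopy fiber at $y$ as a based free $G$–simplicial set. After $\phi$ is replaced by a weakly equivalent pointed simplicial functor, the model is
$$\{\,n\mapsto\phi(H_+\wedge S^n)\,\},$$
with $H$ acting through right translation of $H_+$.

The Borel construction and the homotopy fiber are the usual models for the equivalence (a) over $BH$ and $BG$. By (2.1), the object $H_+\wedge T$ with its right translations represents $i_xT$ as a functor on $BH^{op}\subset X^{op}$. By (e), the action obtained from the enrichment of $\phi$ is the one obtained from the induced functor of $\infty$–categories. The structure map $\phi(W)\wedge S^1\to\phi(W\wedge S^1)$ is glued from the maps $\phi(W)\wedge\Delta^1\to\phi(W\wedge\Delta^1)$ for the two cones, so it is the one determined by the suspension square. Hence the model represents the restriction of definition 4.2 to $BH^{op}\times BG$. The same applies to $\Psi$ and $\Psi\circ\Phi$.

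Now restrict theorem 7.1 to the components of $x$ and $z$, and expand the colimit by (2.3). The homotopy orbits agree with the orbits, because $\Omega_{y_\beta}Y$ acts freely on the model of $\partial^x_{y_\beta}\Phi(X)$. Apply (f) to the spectra of [5], taking for $\mathbf C$ the one-object category of the group $\Omega_zZ\times(\Omega_xX)^{op}$. This gives a chain of equivariant stable equivalences. For a diagram of data, including its indexing category in $\mathbf C$ makes the chain natural. Smashing the chain with $E(\Omega_zZ)_+$, and projecting back to its two ends, makes all terms free. This proves part (2).

Topological spaces present the same $\infty$–category $\mathcal S$. So proposition 3.1, theorem 7.1 and (2.3) give the topological statement as well. $\square$

## 9 An example

**Example 9.1.** Let $K$ be a finite complex and $\Phi(X')=\operatorname{Map}(K,X')$. For a point $y\colon K\to X$ of $Y$, the functor $e_y\Phi$ is the finite limit $\lim_{k\in K}e_{y(k)}$. By lemma 4.1 and (2.1),
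$$\partial^x_y\Phi(X)\simeq\lim_{k\in K}\Sigma^\infty P(x,y(k))_+.$$
Let $A$ be a spectrum and $\Psi(Y')=\Omega^\infty(A\wedge Y'_+)$. The collapse $(Y\vee_yT)_+\to T$ identifies $e_z\Psi i_y(T)$ with $\Omega^\infty(A\wedge T)$, naturally in $y$ and $z$. So the derivative of $\Psi$ is constant with value $A$, and theorem 7.1 gives
$$\partial^x_z\,\Omega^\infty\big(A\wedge\operatorname{Map}(K,X)_+\big)\simeq A\wedge\operatorname*{colim}_{y\in\operatorname{Map}(K,X)}\ \lim_{k\in K}\Sigma^\infty P(x,y(k))_+.$$
When $A$ is the sphere spectrum and the mapping space is connected, this is [11, example 13.4]. Here the mapping space may have many components, and $A$ need not be bounded below.
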